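\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\QCSP}{\mathrm{QCSP}}
\newcommand{\CSP}{\mathrm{CSP}}
\newcommand{\CEQV}{\mathrm{CEQV}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PiTwo}{\Pi_2^{\mathrm{P}}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\phi}{\varphi}

\title{The complexity of quantified constraints: succinct relations, tractability and intermediate problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a finite algebra. For idempotent $\A$, with relations encoded in propositional logic, Carvalho, Madelaine, Martin and Zhuk proved that $\QCSP(\Inv(\A))$ is in NP if $\A$ has polynomially generated powers, and is co-NP-hard otherwise. We remove the assumption of idempotency. For relations given in DNF or by automata, we then refine the dichotomy into five cases: in P; NP-complete; co-NP-complete; DP-hard and in $\PiTwo$; and Pspace-complete. This determines exactly when the problem is in P, in NP or in co-NP. It is a complete classification for idempotent algebras that are Taylor or have at most three elements.

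The main ingredient is a polynomial algorithm for every constraint satisfaction problem with a Siggers polymorphism, when the constraints can be accessed only through emptiness tests. This settles the open CSP dichotomies for DNF and for automata.

Finally, we show that the dichotomy has no counterpart for finite languages. We give a finite language on seven elements whose QCSP is solvable in time $N^{O(\log N)}$ but, under the Exponential Time Hypothesis, not in time $N^{o(\log N)}$. Under the nondeterministic form of that hypothesis, it is neither in NP nor co-NP-hard.
\end{abstract}

\section{Introduction}

The \emph{quantified constraint satisfaction problem} $\QCSP(\mathcal{B})$ asks whether a sentence built from $\forall$, $\exists$, $\wedge$ and $=$ holds in a constraint language $\mathcal{B}$ on a finite domain. Without $\forall$ this is $\CSP(\mathcal{B})$, whose complexity was classified by Bulatov and Zhuk \cite{Bulatov,ZhukCSP}. The algebraic study of the QCSP turns on the number of generators needed for the powers $\A^n$ of an algebra $\A$. This number grows either polynomially (the \emph{PGP}) or exponentially (the \emph{EGP}) \cite{ZhukGap}. Chen conjectured that, for languages with constants, the two cases correspond to NP and to Pspace-completeness \cite{Meditations}. His conjecture is false \cite{ZM}, but the following form of it is true for the language $\Inv(\A)$ of all invariant relations, encoded by propositional formulas.

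\begin{theorem}[Revised Chen Conjecture \cite{CMMZ}]\label{thm:old}
For a finite idempotent algebra $\A$, the problem $\QCSP(\Inv(\A))$ is in NP when $\A$ has the PGP, and is co-NP-hard when $\A$ has the EGP.
\end{theorem}

Our first contribution extends Theorem~\ref{thm:old} to all finite algebras and refines both of its sides. We need two further properties of $\A$. Let $M=A^A$ be the set of maps from $A$ to $A$, and for $a\in A$ define $\pi_a\in A^M$ by $\pi_a(u)=u(a)$. Call $\A$ \emph{block-Taylor} if it has a term operation $f$ of arity $4|M|$ which, read as a map $(A^M)^4\to A$, satisfies
\[
f(x,y,z,x)=f(y,x,y,z)\qquad\text{and}\qquad f(\pi_a,\pi_a,\pi_a,\pi_a)=a\quad(a\in A).
\]
A $4$-ary operation satisfying the first identity is a \emph{Siggers operation}. An idempotent algebra is block-Taylor iff it has a Siggers term operation, that is, iff it is \emph{Taylor}. (In one direction identify the variables of each block; in the other read only the coordinate $\id$ of each block.)

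Call $\A$ \emph{mighty} if $\QCSP(\Delta)$ is Pspace-hard for some finite $\Delta\subseteq\Inv(\A)$. This is a property of finite languages, which Zhuk has characterised by the presence of certain relations, his \emph{mighty tuples} \cite{ZhukPi}.

\begin{theorem}\label{thm:main}
Let $\A$ be any finite algebra, and let relations be given in DNF, by automata, or in any other admissible encoding (see Section~\ref{sec:enc}). The complexity of $\QCSP(\Inv(\A))$ is as follows.
\begin{center}\upshape
\begin{tabular}{l|l|l}
 & block-Taylor & not block-Taylor\\ \hline
PGP & in P & NP-complete\\
EGP, not mighty & co-NP-complete & DP-hard and in $\PiTwo$\\
EGP, mighty & Pspace-complete & Pspace-complete
\end{tabular}
\end{center}
Membership in NP under the PGP, and co-NP-hardness under the EGP, also hold when relations are given by arbitrary quantifier-free formulas.
\end{theorem}

\begin{corollary}
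Suppose $\mathrm{NP}\neq\text{\upshape co-NP}$ and fix an admissible encoding. Then $\QCSP(\Inv(\A))$ is in NP iff $\A$ has the PGP; it is in P iff $\A$ has the PGP and is block-Taylor; and it is in co-NP iff $\A$ is block-Taylor and not mighty.
\end{corollary}

One entry of the table is an interval, and we do not subdivide it. Both of its ends are attained (Remark~\ref{rem:ends}), and it is empty for idempotent algebras on at most three elements (Corollary~\ref{cor:three}).

The first column requires a CSP algorithm for succinctly encoded relations. Whether the tractable CSPs stay tractable under the DNF encoding was left open in \cite{CMMZ}. Our second contribution shows that they do, under a much weaker form of access. A \emph{box oracle} for $R\subseteq B^r$ tells us, given $B_1,\ldots,B_r\subseteq B$, whether $R$ meets $B_1\times\cdots\times B_r$.

\begin{theorem}\label{thm:oracle}
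Fix a Siggers operation $s$ on a finite set. Then $\CSP(\Inv(s))$, with each constraint relation given by a box oracle, is solvable in time polynomial in the number of variables and the sum of the arities of the constraints.
\end{theorem}

Our third contribution concerns finite languages. The \emph{criterion} of Theorem~\ref{thm:old} is known to fail for these \cite{CMMZ,ZM}, but it has remained possible that every finite-language QCSP is in NP or co-NP-hard. Indeed, Zhuk asked whether this is so, and whether every such problem is in P or complete for one of NP, co-NP, DP, $\Theta_2^{\mathrm P}$, $\PiTwo$ and Pspace \cite[Questions 4 and 5]{ZhukPi}. We use the Exponential Time Hypothesis (ETH) in the form that satisfiability of 3-CNFs with $m$ clauses cannot be decided in time $2^{o(m)}$ \cite{IPZ}. By \emph{nondeterministic ETH} we mean the stronger statement that their unsatisfiability cannot be decided in nondeterministic time $2^{o(m)}$.

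\begin{theorem}\label{thm:inter}
There is a language $\mathcal{B}$ on seven elements, consisting of two relations and all constants, such that $\QCSP(\mathcal{B})$ is in co-NP and is solvable in time $N^{O(\log N)}$ on inputs of size $N$. Moreover:
\begin{enumerate}
\item[(i)] under ETH, it is not solvable in time $N^{o(\log N)}$, and is neither NP-hard nor co-NP-hard;
\item[(ii)] under nondeterministic ETH, it is not in NP.
\end{enumerate}
\end{theorem}

Thus, under these hypotheses, there is an eighth complexity, and parts 5 and 6 of Zhuk's Question~5 have negative answers. Part 4 has a positive answer (Corollary~\ref{cor:finite}).

\subsection{Infinite languages}\label{sec:enc}

As in \cite{CMMZ}, an instance of $\QCSP(\Inv(\A))$ contains descriptions of its relations, which are promised to be invariant. By \emph{DNF} we mean a disjunction of conjunctions (\emph{terms}) of literals $x=a$ and $x\neq a$. A bounded number of literals $x=y$ or $x\neq y$ per term may be allowed, since they can be multiplied out.

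Call an encoding \emph{admissible} if DNF translates into it in polynomial time and, for every fixed $k$, the following can be decided in polynomial time:
\begin{quote}
given $R\subseteq A^r$ and $B_1,\ldots,B_r\subseteq A^k$, is there a $k\times r$ matrix with all rows in $R$ and with $i$th column in $B_i$ for each $i$?
\end{quote}
DNF is admissible, since we can try all $k$-tuples of terms. So is the description of $R$ as the set of words of length $r$ accepted by a nondeterministic automaton, by the product construction.

Some restriction is necessary for tractability. If $\A$ is idempotent, then every relation with at most one tuple is invariant. So with arbitrary formulas and $|A|>1$, a polynomial algorithm would give $\mathrm{NP}=\mathrm{RP}$ \cite{VV}. Note also that a single term with unboundedly many literals $x\neq y$ can express graph colouring.

\medskip
\noindent\textbf{Nota Bene}. For idempotent $\A$ our proofs need only the case $k=1$ (Remark~\ref{rem:idem}). In that case, Theorem~\ref{thm:main} also covers DNF with any number of literals $x=y$.

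\subsection{Related work}

The strongest earlier result on the EGP side is Zhuk's dichotomy between $\PiTwo$ and Pspace-completeness \cite{ZhukPi}. We use it as a black box, and it accounts for the separation of the last two rows of our table. Finite languages with the PGP were classified without assuming constants in \cite{ZhukPGP}, following \cite{ChenPGP,CMMZ}. The passage to the power $A^M$ in Section~\ref{sec:bounded} follows that note. Finite three-element languages with constants were classified in \cite{ZM}.

The CSP dichotomy is known for infinite languages whose tuples are listed \cite{Bulatov,ZhukInf}. Chen and Grohe studied succinct encodings under restrictions on the hypergraph of the instance \cite{CG}. Bulatov, Gong, Khoussainov and Wang asked for a dichotomy for languages given by automata, and proved it in the Boolean case \cite{BGKW}. Kalampakas handled languages with few subpowers \cite{Kal}. Our algorithm rests on Zhuk's structure theory \cite{ZhukCSP,ZhukSimple}, and its first three steps are his. What is new is the linear step. There his algorithm searches among weakenings of the constraint relations, whereas ours follows a chain of instances fixed in advance. The separate treatment of central congruences also appears in Bulatov's algorithm \cite{Bulatov}.

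The gates with an escape value in Section~\ref{sec:finite} generalise the AND and OR relations of \cite{ZM}. Circuit problems over finite algebras with intermediate complexity were found by Idziak, Kawa{\l}ek and Krzaczkowski \cite{IKK}; see also \cite{Komp}. We borrow from that work the idea that a lower bound for computing conjunctions yields witnesses of small weight. The lower bounds needed there are conjectural, while the one needed for our example is proved in Lemma~\ref{lem:small}.

\subsection{Notation and standard facts}

Algebras are written $\A,\mathbb{B}$, and constraint languages $\mathcal{B},\Delta$. All domains are finite. Instances of the QCSP are called \emph{pH-sentences} (positive Horn). We use the following without further comment.

The operations preserving $\Inv(\A)$ are the term operations of $\A$. Relations in $\Inv(\Pol(\mathcal{B}))$ are pp-definable in $\mathcal{B}$, and adding finitely many of them does not make the QCSP harder \cite{BBCJK}. A finite language with no Siggers polymorphism has an NP-complete CSP \cite{BJK,Siggers,KMM}.

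A \emph{special WNU} is an idempotent operation $w$ such that $w(y,x,\ldots,x)=\cdots=w(x,\ldots,x,y)$ and $w(x,\ldots,x,w(x,\ldots,x,y))=w(x,\ldots,x,y)$. A finite idempotent algebra is Taylor iff it has a special WNU term operation, iff no subalgebra has a two-element quotient whose operations are all projections \cite{BJK,MM,KMM}.

\section{The CSP with succinct constraints}\label{sec:csp}

We first reduce Theorem~\ref{thm:oracle} to the idempotent case. Let $s$ act on $B$. Choose a unary term operation $e$ of $(B;s)$ with smallest image $C$. Replacing $e$ by a power, we may assume $e\circ e=e$. An instance has a solution iff it has one inside $C$. By minimality, $u(x)=e(s(x,x,x,x))$ permutes $C$, and its inverse on $C$ is a power of $u$. Hence $u^{-1}\circ e\circ s$ is an idempotent Siggers operation on $C$, and it preserves the restriction to $C$ of every invariant relation. So these restrictions are preserved by a special WNU $w$, say of arity $m$.

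For the rest of this section, each variable $x$ has a \emph{domain} $D_x$ which is a quotient of a subalgebra of $(C;w)$. There are finitely many such algebras, so their subuniverses, congruences and so on are hard-wired. They all embed in their product, so results stated for subuniverses of a single algebra apply to them.

A constraint relation is a subuniverse of the product of the domains in its scope, given by a box oracle. We assume no variable is repeated in a scope, introducing copies and equality constraints if necessary. From a box oracle for $R$ we obtain box oracles for its restrictions to smaller domains, for its projections, and for its images under maps that replace each coordinate by a list of its congruence classes. Each new query costs one old query.

\subsection{Consistency and perfect congruences}

We recall definitions and results of Zhuk. A relation is \emph{subdirect} if it projects onto each of its domains. A \emph{path} $P$ from $x$ to $y$ is a sequence $x=z_0,C_1,z_1,\ldots,C_l,z_l=y$, where $z_{i-1}$ and $z_i$ lie in the scope of the constraint $C_i$. Let $\rho_P\subseteq D_x\times D_y$ be the composition of the projections of the $C_i$ onto $(z_{i-1},z_i)$. For $l=0$ it is equality. An instance is
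\begin{itemize}
\item \emph{cycle-consistent} if its constraints are subdirect and $\rho_P$ is reflexive for all closed paths $P$;
\item \emph{linked} if, for each variable $x$ occurring in a constraint, each pair in $D_x^2$ lies in $\rho_P$ for some closed path $P$ at $x$;
\item \emph{fragmented} if its constraints split into two non-empty sets with no common variable;
\item \emph{irreducible} if every instance made of projections of its constraints is fragmented, or is linked, or has a subdirect solution set.
\end{itemize}

A subuniverse $E$ of $D$ is \emph{binary absorbing} if $t(E,D)\cup t(D,E)\subseteq E$ for some binary term operation $t$. It is a \emph{center} if $E=\{a:\{a\}\times D'\subseteq R\}$ for some subdirect subuniverse $R$ of $D\times D'$, where $D'$ is a finite algebra with a special WNU of arity $m$ and no non-empty proper binary absorbing subuniverse. Call $E$ \emph{strong} if it is non-empty, proper, and binary absorbing or a center. An algebra is \emph{polynomially complete} if its operations and constants generate all operations. For a prime $p$ dividing $m-1$, we regard $\mathbb{Z}_p$ as an algebra with operation $x_1+\cdots+x_m$.

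\begin{theorem}[{\cite[Theorems 5.1, 5.5 and 5.6]{ZhukCSP}}]\label{thm:strong}
Let $\Theta$ be cycle-consistent and irreducible.
\begin{enumerate}
\item[(i)] If $E$ is a strong subuniverse of $D_x$ and $\Theta$ has a solution, then it has one with $x\in E$.
\item[(ii)] If no domain has a strong subuniverse, the same holds for each class $E$ of a congruence $\sigma$ with $D_x/\sigma$ polynomially complete.
\item[(iii)] A domain with more than one element has a strong subuniverse, or a polynomially complete quotient with more than one element, or a homomorphism onto some $\mathbb{Z}_p$.
\end{enumerate}
\end{theorem}

A coordinate of a relation is \emph{stable} under a congruence $\sigma$ if replacing that coordinate of a tuple by a $\sigma$-equivalent element never leaves the relation. A proper congruence $\sigma$ of $D$ is \emph{perfect linear} if:
\begin{itemize}
\item among the subuniverses of $D^2$ that strictly contain $\sigma$ and are stable under $\sigma$ in both coordinates, there is a least one, $\sigma^*$; and
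\item for some $p$ there is a subuniverse $\zeta$ of $D^2\times\mathbb{Z}_p$, with projection $\sigma^*$ onto $D^2$, such that for $(a,b,t)\in\zeta$ we have $t=0$ iff $(a,b)\in\sigma$.
\end{itemize}
By minimality, $\sigma^*$ is symmetric.

\begin{theorem}[\cite{ZhukSimple}]\label{thm:cover}
Let $\Theta$ be cycle-consistent and irreducible, with no solution. Then there are an instance $\Upsilon$ whose solution set is not subdirect, and a map $\kappa$ from the variables of $\Upsilon$ to those of $\Theta$ with $D_y=D_{\kappa(y)}$, such that each constraint $R(y_1,\ldots,y_r)$ of $\Upsilon$ satisfies one of the following.
\begin{enumerate}
\item[(a)] $\kappa(y_1)=\cdots=\kappa(y_r)$, and $R$ contains all constant tuples.
\item[(b)] The $\kappa(y_i)$ are distinct variables of a constraint of $\Theta$ that implies $R(\kappa(y_1),\ldots,\kappa(y_r))$, and each coordinate of $R$ is stable under some perfect linear congruence.
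\end{enumerate}
\end{theorem}

In the terminology of \cite{ZhukSimple}, this is read off as follows. Weaken $\Theta$ until it is crucial; weakenings and expanded coverings inherit cycle-consistency and irreducibility. Theorem~41 of that paper, with the trivial reduction $D^{(1)}=D$, gives two alternatives. Either the solution set is subdirect, which is impossible here, or some expanded covering has a linked connected subinstance $\Upsilon$ whose solution set is not subdirect. The definition of an expanded covering supplies $\kappa$, and gives (a) or the first half of (b). By the definition of connectedness, each constraint $C$ of $\Upsilon$ is stable in each variable $y$ under the congruence $\mathrm{Con}(C,y)$. Finally, in a cycle-consistent linked connected instance all these congruences are perfect linear \cite[Section 3]{ZhukSimple}. Compare \cite[Theorem 9.8]{ZhukCSP}.

\subsection{The linear case}

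Given $\Theta$, we define a relaxation $\Theta^\circ$. Its variables are those of $\Theta$, together with a copy $x_C$ of $x$, with domain $D_x$, for each constraint $C$ and each $x$ in its scope. Each constraint $C$ is imposed on the copies $x_C$. In addition, there is a \emph{link} $\sigma(x,x_C)$ for each perfect linear congruence $\sigma$ of $D_x$. Let $T_x$ be the projection of the solution set of $\Theta^\circ$ onto $x$. It is a subuniverse of $D_x$, and it contains the value of $x$ in every solution of $\Theta$.

\begin{lemma}\label{lem:relax}
If $\Theta$ is cycle-consistent and irreducible, and $T_x=D_x$ for all variables $x$ of $\Theta$, then $\Theta$ has a solution.
\end{lemma}
\begin{proof}
Suppose not, and take $\Upsilon$ and $\kappa$ from Theorem~\ref{thm:cover}. We claim that $g\circ\kappa$ solves $\Upsilon$ whenever $g$ solves $\Theta^\circ$. Constraints of kind (a) clearly hold. Let $R(y_1,\ldots,y_r)$ be of kind (b), implied by the constraint $C$ of $\Theta$. Then $(g(\kappa(y_1)_C),\ldots,g(\kappa(y_r)_C))\in R$. By the links and stability, we may replace each entry in turn by $g(\kappa(y_i))$ without leaving $R$. This proves the claim. Since $T_x=D_x$ for all $x$, the solution set of $\Upsilon$ is subdirect, a contradiction.
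\end{proof}

Suppose all domains of $\Theta$ have at most $d$ elements, where $d\geq2$. Call an instance \emph{small} if all its domains have fewer than $d$ elements.

\begin{proposition}\label{prop:linear}
Suppose each domain of $\Theta$ with more than one element has a homomorphism onto some $\mathbb{Z}_p$. Then the sets $T_x$ can be computed in polynomial time, by solving polynomially many small instances of polynomial size.
\end{proposition}
\begin{proof}
Fix a variable $z$ and $c\in D_z$. We decide whether $\Theta^\circ$ has a solution with $z=c$.

\emph{A chain of instances.} For a perfect linear $\sigma$, put $\sigma^{(0)}=\sigma$ and $\sigma^{(i)}=\sigma^*\circ\sigma^{(i-1)}$. These relations increase with $i$ and are stable under $\sigma$. The relation $\sigma^+=\sigma^{(d)}$ is the transitive closure of $\sigma^*$, so it is a congruence strictly containing $\sigma$.

Let $\Theta_0$ be $\Theta^\circ$ with the constraint $z=c$ added and each link $\sigma$ replaced by $\sigma^{(d)}$. Obtain $\Theta_{j+1}$ from $\Theta_j$ by replacing one link $\sigma^{(i)}$ with $\sigma^{(i-1)}$. After polynomially many steps we reach $\Theta_n$, which is $\Theta^\circ$ with $z=c$.

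For each variable $y$ of $\Theta^\circ$, fix a homomorphism $h_y$ from $D_y$ onto $L_y$, where $L_y$ is some $\mathbb{Z}_p$, or the trivial group if $|D_y|=1$. Put $L=\prod_yL_y$ and $h=(h_y)_y$. Let $V_j\subseteq L$ be the image under $h$ of the solution set of $\Theta_j$.

A non-empty subuniverse of a product of algebras $\mathbb{Z}_p$ is a coset of a subgroup. Indeed, translations are automorphisms, and a subuniverse containing $0$ is closed under $w(x,y,0,\ldots,0)=x+y$. So each $V_j$ is empty or a coset. We can test whether a given $v\in L$ is in $V_j$, since restricting every $D_y$ to $h_y^{-1}(v_y)$ gives a small instance. We now compute each $V_j$ in the form $v+\langle g_1,\ldots,g_r\rangle$, stopping if one is empty.

\emph{Computing $V_0$.} We claim that we can solve $\Theta_0$ with its domains restricted to arbitrary subuniverses $D'_y$, where $D'_z\subseteq\{c\}$. For each variable $x$ of $\Theta$ and each perfect linear $\sigma$ on $D_x$, introduce a variable $q_{x,\sigma}$ with domain $D_x/\sigma^+$. It stands for the common $\sigma^+$-class of $x$ and all its copies. For each $x$, constrain the variables $q_{x,\sigma}$ by the image of $D'_x$. For each $C$, constrain the variables $q_{x,\sigma}$, with $x$ in its scope, by the image of $C\cap\prod_x D'_{x_C}$. (An image with no coordinates is just tested for emptiness.) The new instance has a solution iff the restricted $\Theta_0$ does. It is small, since no $\sigma^+$ is the equality relation.

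Hence we can decide whether $V_0$ has an element with prescribed values on any set of coordinates. Fixing coordinates one at a time, we find some $v\in V_0$, if there is one. In the same way we find, for each $i$ for which it exists, an element of $V_0$ that first differs from $v$ at coordinate $i$. The differences from $v$ generate the subgroup $V_0-v$, because each non-trivial $L_y$ has prime order.

\emph{From $V_j$ to $V_{j+1}$.} Suppose the step replaces $\sigma^{(i)}(x,x_C)$ with $\sigma^{(i-1)}(x,x_C)$, and let $\zeta\subseteq D_x^2\times\mathbb{Z}_p$ witness that $\sigma$ is perfect linear. Consider
\[
W=\{(h(g),t): g\text{ solves }\Theta_j\text{, and }\exists a\ (g(x),a,t)\in\zeta\wedge(a,g(x_C))\in\sigma^{(i-1)}\}.
\]
This is a subuniverse of $L\times\mathbb{Z}_p$, hence a coset, and its projection onto $L$ is $V_j$. Since $\sigma\circ\sigma^{(i-1)}=\sigma^{(i-1)}$, we have $V_{j+1}=\{v:(v,0)\in W\}$. Now $W$ is either $V_j\times\mathbb{Z}_p$ or the graph of an affine map. In both cases $V_{j+1}$ is the zero set of an affine map $V_j\to\mathbb{Z}_p$. Let $\psi$ be the linear part of this map.

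Write $V_j=v+\langle g_1,\ldots,g_r\rangle$. If $V_{j+1}$ is non-empty, then it contains $v$, or else some $\psi(g_l)\neq0$ and it contains $v+tg_l$ for some $0<t<p$. So membership tests find some $v'\in V_{j+1}$, or show there is none. We can then test whether $\psi(g)=0$ by testing $v'+g$. If all $\psi(g_l)=0$, then $V_{j+1}=V_j$. Otherwise, say $\psi(g_1)\neq0$. For each $l\geq2$, find $t_l<p$ with $\psi(g_l-t_lg_1)=0$. Then
\[
V_{j+1}=v'+\langle pg_1,\ g_2-t_2g_1,\ \ldots,\ g_r-t_rg_1\rangle .
\]
The number of generators never grows. Finally, $c\in T_z$ iff $V_n\neq\emptyset$.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
We use induction on the bound $d$ on the domain sizes. For $d=1$, one query per constraint suffices. For $d\geq2$ we run the four steps below. Whenever a domain is shrunk we return to Step~1, and if it becomes empty we reject. Each shrinking is to a subuniverse, and preserves solvability.

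\emph{Step 1: cycle-consistency.} Tabulate the unary and binary projections of the constraints. If a constraint projects onto a proper subset of $D_x$, shrink $D_x$ to that subset. There are polynomially many triples $(x,y,\rho_P)$ with $P$ a path from $x$ to $y$, and a graph search lists them. If $\rho_P$ is not reflexive for a closed path $P$ at $x$, shrink $D_x$ to $\{a:(a,a)\in\rho_P\}$.

\emph{Step 2: irreducibility.} Do the following for each variable $x$ and each proper congruence $\sigma$ of $D_x$. Call a path $P$ from $x$ \emph{good} if the images under $\rho_P$ of distinct $\sigma$-classes are disjoint. Let $X$ be the set of endpoints of good paths, and fix a good path $P_y$ to each $y\in X$. Constraints are subdirect, so initial segments of good paths are good. Hence each $P_y$ stays inside $X$.

Let $\Theta_X$ consist of the projections of the constraints onto their variables in $X$. In a solution of $\Theta_X$ with $x$ in the $\sigma$-class $E$, each $y$ lies in the image of $E$ under $\rho_{P_y}$. This image is a subuniverse of $D_y$. It is proper, since it misses the non-empty image of another class. So, by solving small instances for each $E$, we compute the projection of the solution set of $\Theta_X$ onto each variable. If one of these projections is proper, shrink that domain to it.

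Suppose nothing was shrunk. We check that $\Theta$ is irreducible. Let $\Theta'$ consist of projections of constraints, and be neither fragmented nor linked. Take a variable $x$ at which linkedness fails. The closed paths of $\Theta'$ at $x$ have reflexive relations, so some concatenation of them has a relation $\sigma$ containing all the others. This $\sigma$ is a proper congruence of $D_x$. Every path of $\Theta'$ from $x$ is good for $\sigma$, since following it and then its reverse gives a closed path. As $\Theta'$ is not fragmented, the corresponding $X$ contains all variables of its constraints. Solutions of $\Theta_X$ therefore satisfy $\Theta'$, and so the solution set of $\Theta'$ is subdirect.

\emph{Step 3: strong reductions.} If a domain has a strong subuniverse, shrink to it. Otherwise, if a domain has a polynomially complete quotient with more than one element, shrink to one of its classes. This preserves solvability by Theorem~\ref{thm:strong}(i) and (ii).

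\emph{Step 4: the linear case.} By Theorem~\ref{thm:strong}(iii), Proposition~\ref{prop:linear} now applies. If some $T_x\neq D_x$, shrink $D_x$ to $T_x$. Otherwise accept, which is correct by Lemma~\ref{lem:relax}.

There are at most $d$ shrinkings per variable. Between shrinkings we solve polynomially many small instances of polynomial size. The depth of recursion is at most $|C|$, so the running time is polynomial.
\end{proof}

The following answers the questions from \cite{CMMZ} and \cite{BGKW}.

\begin{corollary}
Let $\mathcal{B}$ be a possibly infinite language on a finite domain, with relations given in DNF or by automata. If $\mathcal{B}$ has a Siggers polymorphism then $\CSP(\mathcal{B})$ is in P, and otherwise it is NP-complete.
\end{corollary}
\begin{proof}
Both encodings provide box oracles. There are finitely many $4$-ary operations, so if $\mathcal{B}$ has no Siggers polymorphism then neither does some finite subset of it.
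\end{proof}

\section{The classification for infinite languages}

\subsection{Adversaries and expansions}

Adding dummy variables, we write a pH-sentence as $\phi=\exists y_0\forall x_1\exists y_1\ldots\forall x_n\exists y_n\,\Phi$. An \emph{adversary} is a non-empty set $S\subseteq A^n$. We say $\phi$ \emph{holds against} $S$ if there are Skolem functions for the $y_i$ that satisfy $\Phi$ whenever $(x_1,\ldots,x_n)\in S$.

Consider the tree of prefixes of tuples in $S$. The \emph{expansion} $\Phi_S$ is the following pp-formula. It has a free variable $x_t$ for each non-empty prefix $t$, and an existentially quantified variable $y_t$ for each prefix $t$. For each tuple of $S$, it contains a copy of $\Phi$ on the variables along that branch.

A \emph{labelling} assigns values to the $x_t$. The \emph{standard} labelling gives $x_t$ the last entry of $t$, and it satisfies $\Phi_S$ iff $\phi$ holds against $S$. Applying Skolem functions along the branches also gives:
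\begin{itemize}
\item[$(*)$] if $\phi$ holds against $S'$, and a labelling reads a tuple of $S'$ along every branch, then that labelling satisfies $\Phi_S$.
\end{itemize}

Obtain the sentence $\phi_S$ from $\Phi_S$ by replacing each $x_t$ with $z_a$, where $a$ is the last entry of $t$, and quantifying the $|A|$ variables $z_a$ universally. By $(*)$ with $S'=A^n$, and by setting $z_a=a$, we have
\begin{equation}\label{eq:sandwich}
\phi\text{ is true}\ \Longrightarrow\ \phi_S\text{ is true}\ \Longrightarrow\ \phi\text{ holds against }S .
\end{equation}

A \emph{switch} of a tuple is a pair of distinct consecutive entries. Let $\Xi_{n,k}$ be the set of $n$-tuples with at most $k$ switches. The algebra $\A$ is \emph{$k$-switchable} if $\Xi_{n,k}$ generates $\A^n$ for all $n$. A finite algebra has the PGP iff it is $k$-switchable for some $k$, and otherwise it has the EGP \cite{ZhukGap}. The next lemma is known \cite{CMMZ,ZhukPGP}; we include its short proof.

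\begin{lemma}\label{lem:pgp}
If $\A$ is $k$-switchable and a pH-sentence $\phi$ over $\Inv(\A)$ holds against $\Xi_{n,k}$, then $\phi$ is true.
\end{lemma}
\begin{proof}
The formula $\Phi_{A^n}$ defines an invariant relation. Order its coordinates $x_t$ by the length of $t$. A labelling with at most $k$ switches in this order has at most $k$ switches along each branch, so it satisfies $\Phi_{A^n}$ by $(*)$. Such labellings generate all labellings, including the standard one.
\end{proof}

\begin{theorem}[{\cite[Theorem 3]{ZhukPi}}]\label{thm:poly}
There is a polynomial $p$, depending only on $|A|$, with the following property. If $\Delta$ is a language on $A$ and $\QCSP(\Delta)$ is not Pspace-hard, then every false instance of $\QCSP(\Delta)$ with $n$ universal variables fails against some adversary of size at most $p(n)$.
\end{theorem}

\subsection{Boundedly many universal variables}\label{sec:bounded}

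\begin{lemma}\label{lem:bounded}
Consider sentences over $\Inv(\A)$ of the form $\forall (z_a)_{a\in A}\,\exists \overline{y}\,\Phi$. If $\A$ is block-Taylor, they can be decided in polynomial time in any admissible encoding. Otherwise, deciding them is NP-hard, already over a finite subset of $\Inv(\A)$.
\end{lemma}
\begin{proof}
Put $B=A^M$. For $R\subseteq A^r$, let $R^M\subseteq B^r$ consist of the $(b_1,\ldots,b_r)$ such that $(b_1(u),\ldots,b_r(u))\in R$ for all $u\in M$. Assignments to the $z_a$ are exactly the maps $u\in M$. So the sentence is true iff $\Phi$ is satisfiable over $B$, with each $R$ read as $R^M$ and with $z_a=\pi_a$. Let $\mathcal{C}$ be the language on $B$ consisting of the $R^M$, for $R\in\Inv(\A)$, and the singletons $\{\pi_a\}$.

We claim that $\mathcal{C}$ has a Siggers polymorphism iff $\A$ is block-Taylor. Given such a polymorphism $F$, put $f(b_1,\ldots,b_4)=F(b_1,\ldots,b_4)(\id)$. As an operation of arity $4|M|$ on $A$, this preserves $\Inv(\A)$, so it is a term operation. It satisfies both required conditions.

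Conversely, suppose $f$ is given. For $b\in B$ and $u\in M$, define $b^u\in B$ by $b^u(v)=b(v\circ u)$, and put
\[
F(b_1,\ldots,b_4)(u)=f(b_1^u,\ldots,b_4^u).
\]
Then $F$ is a Siggers operation. Each of its coordinates is a term operation of $\A$, so it preserves every $R^M$. Since $\pi_a^u=\pi_{u(a)}$, it also preserves $\{\pi_a\}$.

An admissible encoding, with $k=|M|$, provides a box oracle for $R^M$. So in the block-Taylor case, Theorem~\ref{thm:oracle} applies. Otherwise, some finite subset of $\mathcal{C}$ has no Siggers polymorphism, and its CSP is NP-complete. An instance of that CSP becomes a sentence of our form when each constraint $y\in\{\pi_a\}$ is written as $y=z_a$.
\end{proof}

\begin{remark}\label{rem:idem}
If $\A$ is idempotent and Taylor, we can instead substitute each of the $|M|$ assignments for the $z_a$ and apply Theorem~\ref{thm:oracle} on $A$ itself. This uses only box oracles for the relations $R$.
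\end{remark}

\subsection{co-NP-hardness}

The hardness proof in \cite{CMMZ} uses a description of the EGP that is specific to idempotent algebras. We replace it by a direct construction. Throughout this subsection $\A$ has the EGP, and $z\in A^A$ is viewed as a block of $|A|$ coordinates. We often use the fact that a map which only copies, rearranges or deletes coordinates commutes with all operations.

Let $K_n\subseteq A^A\times(A^2)^n$ consist of the tuples $(z;\ell_1,\ldots,\ell_n)$ in which some pair $\ell_i$ has equal entries. The following lemma adapts an argument from \cite{ZhukGap}.

\begin{lemma}\label{lem:pair}
There are $a\neq b$ in $A$ such that, for all $n\geq1$, the tuple $(\id;(a,b),\ldots,(a,b))$ is not generated by $K_n$.
\end{lemma}
\begin{proof}
Fix $k$. Since $\A$ is not $k$-switchable, some tuple $u$ is not generated by the tuples of its length with at most $k$ switches. Choose $u$ with the least number $l>k$ of switches. Cut $u$ into maximal constant blocks, and pair the first block with the second, the third with the fourth, and so on. Some $(a,b)$ with $a\neq b$ is the pair of values on $n\geq k/(2|A|^2)$ of these pairs of blocks.

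Map $(z;\ell_1,\ldots,\ell_n)$ to a tuple of the same length as $u$, as follows. Fill the $i$th chosen pair of blocks with the two entries of $\ell_i$. Fill any other block, on which $u$ has value $c$, with $z(c)$. This map sends $(\id;(a,b),\ldots,(a,b))$ to $u$, and it sends $K_n$ to tuples with fewer than $l$ switches. By the choice of $u$, the conclusion holds for this $a$, $b$ and $n$.

As $k$ grows, some pair $(a,b)$ recurs with unbounded $n$. Duplicating a pair maps $K_n$ into $K_{n+1}$, so the conclusion for $n+1$ implies it for $n$.
\end{proof}

Now regard elements of $A^3$ as \emph{letters}. Let $G_n\subseteq A^A\times(A^3)^n$ consist of the $(z;w)$ such that the word $w$ has a letter of the form $(c,c,c)$. Let $\rho_n$ be the relation generated by $G_n$. Writing $w^N$ for $w$ repeated $N$ times, define
\[
\tau_n=\{(z;w)\in A^A\times(A^3)^n:(z;w^N)\in\rho_{nN}\text{ for some }N\geq1\}.
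\]

\begin{lemma}\label{lem:dnf}
The relation $\tau_n$ is in $\Inv(\A)$, and a DNF for it can be computed in time polynomial in $n$.
\end{lemma}
\begin{proof}
If $N$ witnesses that $(z;w)\in\tau_n$, then so does every larger $N$, by duplicating letters. So for fixed $n$ a single $N$ serves for all tuples. Hence $\tau_n$ arises from $\rho_{nN}$ by identifying variables, and it is invariant.

Suppose $(z;w)\in\tau_n$ with witness $N$. Let $w'$ be a word of length $n'$ that contains every letter of $w$, and all of whose entries occur in $(z;w)$. We claim $(z;w')\in\tau_{n'}$. The word $(w')^{nN}$ contains the $nN$ letters of $w^N$ at distinct positions. Each of its remaining entries is a copy of some coordinate of $(z;w^N)$. This defines a coordinate-copying map that sends $G_{nN}$ into $G_{n'nN}$ and sends $(z;w^N)$ to $(z;(w')^{nN})$. The claim follows.

Let $\mathcal{P}$ be the set of pairs $(z,X)$, with $X\subseteq A^3$, such that $(z;w)$ lies in some $\tau_n$ for a word $w$ whose set of letters is $X$. This is a finite set depending only on $\A$. By the claim, $(z;w)\in\tau_n$ iff there is $(z,X)\in\mathcal{P}$ such that every letter of $X$ occurs in $w$, and every entry of $w$ occurs in $z$ or in a letter of $X$. Take one term for each $(z,X)\in\mathcal{P}$ and each choice of positions for the letters of $X$. This gives a DNF with $O(n^{|A|^3})$ terms.
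\end{proof}

\begin{theorem}\label{thm:hard}
If a finite algebra $\A$ has the EGP, then $\QCSP(\Inv(\A))$ is co-NP-hard under the DNF encoding.
\end{theorem}
\begin{proof}
For every constant $c\geq2$, it is NP-hard to distinguish $2$-colourable $3$-uniform hypergraphs from those that are not $c$-colourable \cite{DRS}. Here a colouring must leave no edge monochromatic. Take $c=|A|$. Given a hypergraph with edges $e_1,\ldots,e_n$, written as triples of variables, form the universal closure of $\tau_n(z;e_1,\ldots,e_n)$.

If the hypergraph is not $|A|$-colourable, then every assignment gives a tuple of $G_n\subseteq\tau_n$. So the sentence is true.

If it is $2$-colourable, colour it with the elements $a,b$ of Lemma~\ref{lem:pair}, and put $z=\id$. Every letter of the resulting word $w$ contains both $a$ and $b$. For any $N$, keep from each letter of $w^N$ one coordinate holding $a$, followed by one holding $b$. This projection sends $G_{nN}$ into $K_{nN}$, and sends $(\id;w^N)$ to $(\id;(a,b),\ldots,(a,b))$. By Lemma~\ref{lem:pair}, $(\id;w)\notin\tau_n$, so the sentence is false.
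\end{proof}

\subsection{The five cases}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Membership of a tuple in a relation can be tested in polynomial time. So the problem is always in Pspace, and the truth of $\phi_S$, given $\phi$ and $S$, is in NP.

Suppose $\A$ has the PGP, so that it is $k$-switchable for some $k$. Put $S=\Xi_{n,k}$, which has polynomial size. By \eqref{eq:sandwich} and Lemma~\ref{lem:pgp}, $\phi$ is true iff $\phi_S$ is. This gives membership in NP, also for arbitrary formulas. Lemma~\ref{lem:bounded} gives membership in P if $\A$ is block-Taylor, and NP-hardness otherwise.

Suppose $\A$ has the EGP. The problem is co-NP-hard by Theorem~\ref{thm:hard}, also for arbitrary formulas. If $\A$ is not block-Taylor then it is NP-hard too, and taking conjunctions of sentences shows that it is DP-hard. If $\A$ is mighty, it is Pspace-hard by definition.

If $\A$ is not mighty, apply Theorem~\ref{thm:poly} to the finitely many relations in $\phi$. With \eqref{eq:sandwich}, this shows that $\phi$ is true iff $\phi_S$ is true for all $S$ of size at most $p(n)$. That is a $\PiTwo$ condition. When $\A$ is block-Taylor it is a co-NP condition, by Lemma~\ref{lem:bounded}.
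\end{proof}

\begin{corollary}\label{cor:finite}
For every finite language $\mathcal{B}$, with or without constants, $\QCSP(\mathcal{B})$ is NP-hard or in co-NP.
\end{corollary}
\begin{proof}
Let $\A$ be the algebra of polymorphisms of $\mathcal{B}$. If $\A$ is mighty or is not block-Taylor, then some finite subset of $\Inv(\A)$ has an NP-hard QCSP, and hence so does $\mathcal{B}$. Otherwise Theorem~\ref{thm:main} applies.
\end{proof}

\begin{corollary}\label{cor:three}
If $\A$ is idempotent and $|A|\leq3$, then under any admissible encoding $\QCSP(\Inv(\A))$ is in P, NP-complete, co-NP-complete or Pspace-complete.
\end{corollary}
\begin{proof}
We show that if $\A$ has the EGP and is not Taylor, then it is mighty. By \cite{ZhukGap}, there are proper subsets $\alpha,\beta$ with $\alpha\cup\beta=A$ such that every term operation $f$ has a coordinate $i(f)$ with the following property: $x_{i(f)}\in\gamma$ implies $f(\overline{x})\in\gamma$, for $\gamma\in\{\alpha,\beta\}$. The same then holds for $\gamma=\alpha\cap\beta$.

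We find a subuniverse $D$ with a two-class congruence $\sigma$, such that each $f$ acts on $D/\sigma$ as the projection to $i(f)$. If $\alpha\cap\beta=\emptyset$, take $D=A$ with classes $\alpha$ and $\beta$. Otherwise we may assume $\alpha=\{0,2\}$ and $\beta=\{1,2\}$. As $\A$ is not Taylor, there is a two-element quotient $D/\sigma$ of a subalgebra on which each $f$ is some projection. For each of the six possible pairs $(D,\sigma)$, one class is $\gamma\cap D$ for some $\gamma\in\{\alpha,\beta,\alpha\cap\beta\}$. Placing $x_{i(f)}$ in this class, and all other arguments in the other class, shows that the projection is to $i(f)$.

It follows that, for $\gamma=\alpha$ and for $\gamma=\beta$, the relation
\[
(y_1,y_2\in D)\wedge(\sigma(y_1,y_2)\vee x\in\gamma)
\]
is invariant. Indeed, if $f$ produces a value of $x$ outside $\gamma$, then its $i(f)$th argument has $x\notin\gamma$, and so satisfies $\sigma(y_1,y_2)$. These two relations, together with the constants, have a Pspace-hard QCSP \cite[Theorem 7]{ZhukPi}.
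\end{proof}

\begin{remark}\label{rem:ends}
Both bounds in the remaining entry of the table are attained. Let $\A$ be the algebra of polymorphisms of Zhuk's language with a $\PiTwo$-complete QCSP \cite[Theorem 5]{ZhukPi}. It is not mighty unless $\PiTwo$ equals Pspace, so $\QCSP(\Inv(\A))$ is $\PiTwo$-complete.

For DP, under the DNF encoding, take idempotent $\A_1$ and $\A_2$ whose problems are co-NP-complete and NP-complete respectively. The polymorphisms of the examples in \cite[Section 2.2]{ZM} provide these. Equip $A_1\times A_2$ with all pairs of term operations of equal arity. The invariant relations are the products $R_1\times R_2$, and a sentence is true iff both of its factors are. So the problem is DP-complete.
\end{remark}

\section{Finite languages and intermediate complexity}\label{sec:finite}

\subsection{From circuits to quantified constraints}

Let $\mathbb{B}$ be a many-sorted algebra with disjoint finite non-empty sorts $B_1,\ldots,B_s$ and finitely many operations, none of which takes values in $B_1$. A \emph{circuit} is built by these operations from input variables of sort $B_1$ and constants of any sort. The problem $\CEQV(\mathbb{B})$ asks whether two circuits of the same sort compute the same function.

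Let $A=B_1\cup\cdots\cup B_s\cup\{*\}$. Put $\widehat B_1=A$, and $\widehat B_i=B_i\cup\{*\}$ for $i>1$. For an operation $f:B_{i_1}\times\cdots\times B_{i_k}\to B_j$, define
\[
R_f=\{(a_1,\ldots,a_k,b)\in\widehat B_{i_1}\times\cdots\times\widehat B_{i_k}\times\widehat B_j:\ \text{if }a_l\in B_{i_l}\text{ for all }l\text{, then }b=f(a_1,\ldots,a_k)\}.
\]
Let $\mathcal{B}_{\mathbb{B}}$ consist of the relations $R_f$ and all constants.

\begin{proposition}\label{prop:ceqv}
$\CEQV(\mathbb{B})$ reduces in polynomial time to $\QCSP(\mathcal{B}_{\mathbb{B}})$. Conversely, $\QCSP(\mathcal{B}_{\mathbb{B}})$ reduces in polynomial time to a conjunction of instances of $\CEQV(\mathbb{B})$.
\end{proposition}
\begin{proof}
Fix $b_0\in B_1$. For a tuple $\overline{x}$ over $A$, let $\widehat{x}$ be obtained by replacing all entries outside $B_1$ with $b_0$.

Circuits of sort $B_1$ can be compared directly. Given two circuits of another sort, quantify the inputs universally, and then quantify one variable for each gate and constant existentially. Impose $R_f$ at each gate, fix the constants, and equate the two outputs. On inputs from $B_1$ all values are forced, so a true sentence implies equivalence. If the circuits are equivalent, the existential player wins by evaluating them at $\widehat{x}$.

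Conversely, let $\phi$ be an instance of the QCSP. We first remove equalities between distinct variables. If the later variable is universal then $\phi$ is false; otherwise we substitute the earlier variable for it. Say $v$ is \emph{pinned} to $a$ if $v=a$ is an atom. Say $v$ has \emph{type} $i>1$ if it occupies a position of sort $B_i$ in an atom $R_f$. A variable with two types can only take the value $*$, so we pin it to $*$. The sentence is false if a universal variable is pinned or has a type, if a variable has two different pins, or if a variable of type $i$ is pinned outside $\widehat B_i$. Assume none of this happens.

We attach circuits $c_v$ to some of the variables $v$. A universal variable is its own circuit, of sort $B_1$. A variable pinned to $a\neq*$ has the constant circuit $a$. Call an atom $R_f(v_1,\ldots,v_k,v)$ \emph{active} if each $v_l$ has a circuit of the sort that $f$ requires there. As long as some active atom has an unpinned output $v$ with no circuit, put $c_v=f(c_{v_1},\ldots,c_{v_k})$. The circuits share gates, so they have linear size. We claim that, when this process ends, $\phi$ is true iff the following hold.
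\begin{enumerate}
\item[(a)] No active atom has its output pinned to $*$.
\item[(b)] For each active atom, $c_v$ is equivalent to $f(c_{v_1},\ldots,c_{v_k})$.
\item[(c)] For each existential $v$ with a circuit, $c_v$ is equivalent to the circuit obtained from it by replacing the universal variables quantified after $v$ with $b_0$.
\end{enumerate}
Condition (a) is checked directly. Given (a), the two circuits in (b) exist and have the same sort. So the claim will complete the proof.

Suppose $\phi$ is true. When all universal variables take values in $B_1$, any satisfying assignment gives each variable with a circuit the value of that circuit, by induction on the construction. This yields (a) and (b). It also yields (c), because a winning strategy chooses $v$ before seeing the later universal variables.

Suppose (a)--(c) hold. The existential player gives each $v$ with a circuit the value $c_v(\widehat{x})$, which by (c) she knows in time. She gives $*$ to all her other variables. All pins are respected, and each variable of type $i$ receives a value in $\widehat B_i$. Consider an atom $R_f(v_1,\ldots,v_k,v)$ in which each $v_l$ has a value in the required sort. If $v_l$ is existential, then its value is not $*$, so it has a circuit of that sort. If $v_l$ is universal, then the required sort is $B_1$. In both cases its value is $c_{v_l}(\widehat{x})$. So the atom is active, and it is satisfied by (a) and (b).
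\end{proof}

\subsection{A parity problem for independent sets}

Let $\mathbb{B}$ have three sorts, each a copy of $\{0,1\}$, and two operations:
\begin{align*}
g&:B_1\times B_1\times B_2\to B_2, & g(x,x',u)&=u\vee(x\wedge x'),\\
h&:B_2\times B_3\to B_3, & h(u,p)&=u\oplus p.
\end{align*}
Then $\mathcal{B}=\mathcal{B}_{\mathbb{B}}$ has seven elements, two relations and all constants. Graphs in this subsection may have loops, and an independent set contains no looped vertex. Consider the following problem.
\begin{quote}
\textsc{Even}: given graphs $G_1,\ldots,G_N$ on a common vertex set $V$, is every subset of $V$ independent in an even number of them?
\end{quote}

\begin{lemma}\label{lem:even}
$\CEQV(\mathbb{B})$ and \textsc{Even} are equivalent under polynomial-time many-one reductions.
\end{lemma}
\begin{proof}
Identify assignments to the input variables with subsets of $V$. For a graph $G$, let $F_G$ be the disjunction of $x\wedge x'$ over its edges $xx'$. Then $I_G=1\oplus F_G$ is the indicator of its independent sets. The constant $1$ is $I_G$ for the edgeless graph.

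A circuit of sort $B_2$ computes $1$ or some $F_G$, and we can read off which. A circuit of sort $B_3$ computes the sum modulo $2$ of a constant and of linearly many such functions. So two circuits are equivalent iff an explicit sum $\bigoplus_iI_{G_i}$ is identically zero. Conversely, every such sum is computed by a circuit of sort $B_3$ of polynomial size, which we compare with the constant $0$.
\end{proof}

\begin{lemma}\label{lem:small}
If some set is independent in an odd number of $G_1,\ldots,G_N$, then there is such a set of size at most $4\log_{4/3}N$.
\end{lemma}
\begin{proof}
Let $Y$ be an inclusion-minimal such set, put $r=|Y|$, and restrict all the graphs to $Y$. Call $U\subseteq Y$ \emph{odd for} $G$ if it has an odd number of independent supersets in $G$. For each $U\subseteq Y$, the sum
\[
\sum_{U\subseteq W\subseteq Y}\ |\{i:W\text{ is independent in }G_i\}|
\]
is odd, since only $W=Y$ contributes an odd term. Hence each of the $2^r$ sets $U$ is odd for some $G_i$. It suffices to show that at most $2^r(3/4)^{r/4}$ sets are odd for any one graph $G$ on $Y$, for then $N\geq(4/3)^{r/4}$.

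Take a maximal family of pairwise disjoint edges of $G$, loops included, and let $m$ be its size. An odd set is independent, and there are at most $2^r(3/4)^m$ independent sets. So we are done if $m\geq r/4$.

Otherwise, the set $K$ of vertices covered by the family has size less than $r/2$, and it meets every edge. For an odd set $U$, put
\[
K_0=K\cap U,\qquad K_1=\{c\in K:U\cup\{c\}\text{ is independent}\}.
\]
We claim that a vertex $v\in Y\setminus K$ is in $U$ iff it has no neighbour in $K_1$. If $v\in U$, this follows from the definition of $K_1$. Suppose $v\notin U$ and $v$ has no neighbour in $K_1$. All neighbours of $v$ lie in $K$, and every independent $W\supseteq U$ has $W\cap K\subseteq K_1$. So adding or removing $v$ pairs off the independent supersets of $U$. This is impossible, as $U$ is odd.

Thus $U$ is determined by the pair $K_0\subseteq K_1\subseteq K$. There are at most $3^{|K|}\leq 9^{r/4}\leq12^{r/4}=2^r(3/4)^{r/4}$ such pairs.
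\end{proof}

\begin{lemma}\label{lem:sat}
From a 3-CNF with $m$ clauses we can build, in time $2^{O(\sqrt m)}$, an instance of \textsc{Even} that is positive iff the formula is unsatisfiable.
\end{lemma}
\begin{proof}
Put $k=\lceil\sqrt m\rceil$, and split the clauses into $k$ groups of at most $k$ clauses each. Let $V_j$ be the set of satisfying assignments to the variables of the $j$th group, so that $|V_j|\leq8^k$. Let $G$ be the graph on the disjoint union of the $V_j$ in which inconsistent assignments are adjacent. For each $J\subseteq\{1,\ldots,k\}$, obtain $G_J$ from $G$ by adding a loop at every vertex of $\bigcup_{j\in J}V_j$.

A set that is not independent in $G$ is independent in no $G_J$. A set that is independent in $G$, and misses exactly $t$ of the $V_j$, is independent in exactly $2^t$ of the $G_J$. So the count is odd precisely for the independent sets of $G$ that meet every $V_j$. Such a set exists iff the formula is satisfiable.
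\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inter}]
The problem \textsc{Even} is in co-NP. By Lemma~\ref{lem:small}, it can be solved in quasi-polynomial time by trying all sets of logarithmic size. Proposition~\ref{prop:ceqv} and Lemma~\ref{lem:even} then place $\QCSP(\mathcal{B})$ in co-NP and in time $N^{O(\log N)}$. If it were NP-hard or co-NP-hard, then 3-SAT would have a quasi-polynomial algorithm, contradicting ETH.

By Lemmas~\ref{lem:sat} and~\ref{lem:even} and Proposition~\ref{prop:ceqv}, unsatisfiability of a 3-CNF with $m$ clauses reduces to an instance of $\QCSP(\mathcal{B})$ in time $2^{O(\sqrt m)}$. An $N^{o(\log N)}$ algorithm would therefore decide it in time $2^{o(m)}$, which proves (i). Membership in NP would decide it in nondeterministic time $2^{O(\sqrt m)}$, which proves (ii).
\end{proof}

\section{Conclusion}

For succinctly encoded $\Inv(\A)$, the boundaries of P, NP and co-NP are now known for every finite algebra. The only case not settled up to completeness is that of algebras which have the EGP and are neither block-Taylor nor mighty.

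\begin{question}
For such an algebra, is $\QCSP(\Inv(\A))$ always complete for one of DP, $\Theta_2^{\mathrm P}$ and $\PiTwo$? Does the answer depend on the admissible encoding?
\end{question}

For finite languages, Proposition~\ref{prop:ceqv} shows that any classification must include that of circuit equivalence over all finite algebras. (For a one-sorted algebra, add a copy of its domain as the input sort.) Our example has seven elements, while no such example with constants exists on three \cite{ZM}.

\begin{question}
What is the smallest domain that supports an intermediate QCSP? Under ETH, do finite languages give infinitely many QCSPs up to polynomial-time equivalence?
\end{question}

\end{document}
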